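\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Neff}{N_{\mathrm{eff}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title[Stable relative equilibria with many satellites]{The stable relative equilibria of a planet with many unequal satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coorbital problem, central configurations, Maxwell's ring, linear stability}

\begin{document}
\begin{abstract}
We classify the stable relative equilibria of the planar Newtonian problem of a heavy planet and many satellites of unequal masses, none of which carries an appreciable part of the total satellite mass. There are exactly $(N-1)!$ of them, one ring for each cyclic order of the $N$ satellites, and they are exactly the local minima of the potential at fixed moment of inertia. The result holds at finite masses. For comparable satellites, a planet $CN^3(\log N)^{7/2}$ times as heavy as one satellite suffices, and the exponent $3$ is optimal. For identical satellites, Maxwell's ring is thus the only stable relative equilibrium. The proof uses a conserved tension, which makes every coorbital central configuration a nondegenerate minimum and forces every close encounter to be radial and unstable. As a separate result, we classify the unstable configurations without a large cluster when the planet is sufficiently heavy.
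\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Consider the planar Newtonian problem of a planet of mass $m_0$ and $N$ satellites of masses $m_1,\ldots,m_N$. Its relative equilibria correspond to planar central configurations, which we count up to translation, rotation, and scaling. When the satellite masses tend to zero in fixed ratios and the satellites stay apart, one obtains the $1+N$ coorbital problem on a circle.

The subject began with a question of stability. Maxwell~\cite{Max} showed that a regular ring of many identical satellites is stable if the planet is heavy enough. He also claimed stability for rings of unequal satellites; see~\cite[Section~1]{AF}. One would like to know whether the satellites can form a stable ring in any prescribed order, whether that ring is unique, and whether anything else is stable.

These questions are tied to two problems in the list of Albouy, Cabral, and Santos~\cite{ACS}. Problem~14 asks about uniqueness in the coorbital limit with equal masses. Problem~16, due to Moeckel, asks whether a linearly stable relative equilibrium must be a nondegenerate minimum of the potential $U$ at fixed moment of inertia $I$. We treat unequal, finite masses. Put
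\[
 m=\sum_{i=1}^Nm_i,\qquad \mu_i=\frac{m_i}{m},\qquad
 \Neff=\Bigl(\sum_{i=1}^N\mu_i^2\Bigr)^{-1},\qquad Q=\frac1{\min_i\mu_i}.
\]
Then $\Neff\le N\le Q$, with equality for identical satellites. If all ratios of satellite masses are at most $\Gamma$, then $\Neff\ge N/\Gamma$ and $Q\le\Gamma N$.

\begin{theorem}[Stable relative equilibria]\label{thm:main}
There is an absolute constant $C_0$ with the following property. Suppose that
\begin{align}
 \Neff&\ge10^{16},\label{H1}\\
 m_0&\ge C_0\,m\,Q^2(\log N)^{7/2}.\label{H2}
\end{align}
Then there are exactly $(N-1)!$ spectrally stable relative equilibria. In each of them the satellites lie in distinct directions from the planet, and each cyclic order occurs exactly once. They are linearly stable and are nondegenerate minima of $U$ at fixed $I$, modulo rotations. No other planar central configuration is a local minimum.
\end{theorem}

No assumption is made on the shape of the configuration. In particular, clusters of satellites are allowed.

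\begin{corollary}[Identical satellites]\label{cor:maxwell}
Let $N\ge10^{16}$, $m_1=\cdots=m_N$, and $m_0\ge C_0N^3(\log N)^{7/2}m_1$. Up to relabeling, the regular polygon centered at the planet is the only spectrally stable relative equilibrium. It is also the only local minimum of $U$ at fixed $I$.
\end{corollary}

The regular ring is unstable when $m_0/m_1$ is below a threshold asymptotic to $0.435\ldots N^3$ \cite{Max,Rob00,VK}. Thus \eqref{H2} is optimal up to the logarithmic factor.

The first step of the proof is a uniqueness theorem for the limiting problem. It is a circular analogue of Moulton's theorem~\cite{Mou}, which gives one collinear central configuration for each ordering of the masses.

\begin{theorem}[Coorbital uniqueness]\label{thm:coorbital}
For all positive masses satisfying \eqref{H1}, the coorbital potential $V$ in \eqref{eq:V} has exactly one critical point in each cyclic order, up to rotation. This point is a nondegenerate minimum.
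\end{theorem}

Some lower bound on $\Neff$ is needed, since four identical satellites have three classes of solutions~\cite{AF}. The value $10^{16}$ is not meant to be sharp. We do not classify stable configurations for planets lighter than \eqref{H2}, and we make no claim about nonlinear stability.

\subsection{Relation to earlier work}
For identical satellites, Hall~\cite{Hall} proved that the regular polygon is the only coorbital solution when $N$ is very large. Casasayas, Llibre, and Nunes~\cite{CLN} obtained this for $N>e^{73}$, and the computations of Salo and Yoder~\cite{SY} indicate that $N\ge9$ is enough. Albouy and Fu~\cite{AF} settled $N=4$. Huangfu and Meng~\cite{HM} recently proved reflection symmetry for $5\le N\le8$ and classified $N=5$. Their paper, which concerns equal masses and non-coalescent limits, was the starting point of this work.

For unequal masses, Renner and Sicardy~\cite{RS} studied the inverse problem, and Corbera, Cors, Llibre, and Moeckel~\cite{CCLM} studied three satellites. Xiao~\cite{Xiao} proved uniqueness of convex configurations with four satellites. Xiao reads the angular equations as the conservation of a flow and uses this to bound the Hessian, by a decomposition into cycles of length at most four. We use the same flow with a different estimate. Passing from nondegeneracy to a count by a covering argument is also done in~\cite{CCLM,Xiao}.

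Moeckel~\cite{Moe94} proved that the family issuing from a nondegenerate critical point of $V$ is linearly stable for small satellite masses exactly when that point is a local minimum. The required smallness depends on the critical point. Coalescing satellites were studied by Xia~\cite{Xia} and Moeckel~\cite{Moe97}, and Section~\ref{sec:necklace} uses their rescaling of clusters. Hu and Wu~\cite{HW} recently treated Moeckel's stability problems for four bodies. Roberts~\cite{Rob99} obtained instability from the sum of the squares of the eigenvalues. We use powers of order $\log N$; a similar logarithm occurs in Kahan's work on nearly Hermitian matrices~\cite{Kah}.

\subsection{Outline of the method}
The torque transmitted across a ray from the planet does not depend on the ray. We call it the \emph{tension}. A lower bound on the tension gives a Poincar\'e inequality, which makes the Hessian of $V$ positive at every critical point. This does not require the satellites to be evenly distributed. An upper bound on the tension shows that any strong tidal interaction between satellites is nearly radial. The linearized problem is then close to an explicitly solvable one, and a trace estimate shows that strong tides cause instability.

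Sections~\ref{sec:eq} and~\ref{sec:tension} contain the equations and the estimates valid for all central configurations. Section~\ref{sec:coorbital} proves Theorem~\ref{thm:coorbital}. Sections~\ref{sec:sep} and~\ref{sec:unstable} treat weak and strong tides, respectively. Section~\ref{sec:necklace} classifies clustered configurations, and Section~\ref{sec:end} completes the proof. No computer assistance is needed.

\section{Equations, normalization, and the linearized problem}\label{sec:eq}
\subsection{The finite-mass and coorbital equations}
Normalize the total mass $m_0+m$ and the angular velocity to one. Unless stated otherwise, indices run over satellites, and sums involving a mutual distance omit equal indices. Write the position of satellite $i$ relative to the planet as $q_i=\rho_ie_i$, where $e_i=(\cos\theta_i,\sin\theta_i)$. Let $a_{ij}\in[0,\pi]$ be the angle between $e_i$ and $e_j$. Put $d_{ij}=2\sin(a_{ij}/2)$ and $r_{ij}=|q_i-q_j|$, so that
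\begin{equation}\label{eq:r}
 r_{ij}^2=(\rho_i-\rho_j)^2+\rho_i\rho_jd_{ij}^2.
\end{equation}
Central configurations are the critical points of
\[
 \Phi=U+\frac I2=m_0\sum_im_iv(\rho_i)+\sum_{i<j}m_im_jv(r_{ij}),
 \qquad v(r)=\frac1r+\frac{r^2}2.
\]
With $g(\rho)=m_0(\rho-\rho^{-2})$, the equations are
\begin{equation}\label{eq:cc}
 g(\rho_i)e_i=\sum_jm_j(r_{ij}^{-3}-1)(q_i-q_j).
\end{equation}
Their radial and angular parts are
\begin{gather}
 g(\rho_i)=m\sum_j\mu_j(r_{ij}^{-3}-1)\bigl(\rho_i-\rho_j+\tfrac12\rho_jd_{ij}^2\bigr),\label{eq:rad}\\
 \sum_j\mu_j\rho_i\rho_j\sin(\theta_j-\theta_i)(r_{ij}^{-3}-1)=0.\label{eq:ang}
\end{gather}
These make sense at $m=0$. There they say that all $\rho_i=1$ and that $\theta$ is a critical point of Hall's potential
\begin{equation}\label{eq:V}
 V(\theta)=\sum_{i<j}\mu_i\mu_jv(d_{ij}).
\end{equation}
For $d=2\sin(a/2)$ put
\begin{equation}\label{eq:f}
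 f(a)=(d^{-3}-1)\sin a,\qquad
 \kappa(a)=-f'(a)=\frac2{d^3}-\frac1{4d}+1-\frac{d^2}2.
\end{equation}
The Hessian of $V$ is $V''(y)=\sum_{i<j}\mu_i\mu_j\kappa(a_{ij})(y_i-y_j)^2$.

\subsection{The linearized problem}
Give $(\R^2)^{N+1}$ the norm $\|\xi\|^2=\sum_{i=0}^Nm_i|\xi_i|^2$, and let $J$ rotate each component by $\pi/2$. In the rotating frame, the linearized equation is $\ddot\xi+2J\dot\xi=K\xi$. Here $K$ is self-adjoint and
\begin{equation}\label{eq:K}
 \langle K\xi,\xi\rangle=\|\xi\|^2+\sum_{0\le i<j\le N}\frac{m_im_j}{r_{ij}^3}
 \Bigl(3\bigl(u_{ij}\cdot(\xi_i-\xi_j)\bigr)^2-|\xi_i-\xi_j|^2\Bigr),
\end{equation}
where $u_{ij}$ is the unit vector joining bodies $i$ and $j$, and $r_{0j}=\rho_j$.

We recall the standard reduction; see~\cite{Moe94}. On translations, $K$ is the identity. If $z$ is the configuration measured from the center of mass, then $Kz=3z$ and $KJz=0$. These two planes contribute only the eigenvalues $0$ and $\pm\mathrm i$. Their orthogonal complement $W$ has dimension $2N-2$ and is invariant under $K$ and $J$. The restriction $K|_W$ is the Hessian of $U$ at fixed $I$, modulo rotations. The relative equilibrium is \emph{spectrally stable} if all eigenvalues of the linearized equation lie on the imaginary axis. It is \emph{linearly stable} if, in addition, the first-order system on $W\times W$ is diagonalizable.

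\subsection{Constants}
Until Section~\ref{sec:necklace}, the letter $C$ and the symbol $O(\cdot)$ refer to absolute constants. Except in Section~\ref{sec:coorbital}, we assume $N\ge3$ and \eqref{H2}. Put $\eta=C_0^{-1/3}/\log N$. Then
\begin{equation}\label{eq:eta}
 \tau:=(N^2m)^{1/3}\le\eta,\qquad m\le mQ^2(\log N)^{3/2}\le\eta^2.
\end{equation}
A small absolute constant $c_0$ is fixed in Section~\ref{sec:sep}. We then take $C_0$ so large that $\eta\log N$ is as small as needed compared with $c_0$. The constants $C$ depend on neither choice.

\section{The tension of a central configuration}\label{sec:tension}
\subsection{Confinement to an annulus}
\begin{lemma}[Radii]\label{lem:radii}
Every central configuration satisfies $|\rho_i-1|\le C\tau$ for all $i$.
\end{lemma}
\begin{proof}
Join two of the $N+1$ bodies if their distance is less than $\tau/N$. Each connected component has diameter at most $\tau$. Let $R=\max_i\rho_i$. Satellites outside the component of $i$ contribute at most $m(N^2/\tau^2+2R)\le\tau(1+2R)$ to the right side of \eqref{eq:cc}.

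Suppose that a component contains a satellite of radius at least $1/2$. It does not contain the planet, and $q\mapsto g(|q|)q/|q|$ is $C$-Lipschitz on its convex hull. Average \eqref{eq:cc} over the component with weights $m_i$. The internal terms cancel, so $|g(\rho_i)|\le C\tau(1+R)$ for each member. Applied to an outermost satellite, this shows that $R\le2$. Since $g(1)=0$ and $g'\ge1/2$, it then gives the assertion for every such component.

Suppose that all satellites of a component have radius less than $1/2$. Take the scalar product of \eqref{eq:cc} with $m_iq_i$ and sum over them. The left side is at most $-\sum m_i\rho_i$. On the right, each internal pair contributes $m_im_j(r_{ij}^{-1}-r_{ij}^2)>0$, and the other terms total at least $-5\tau\sum m_i\rho_i$. Hence such a component contains no satellite.
\end{proof}

In particular, $r_{ij}\le4$ and $d_{ij}\le2r_{ij}$.

\subsection{Conservation and an upper bound}
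Write $i\to j$ if $\theta_j-\theta_i\in(0,\pi)$ modulo $2\pi$. Such a pair spans an open arc of length $a_{ij}$. Call a family of numbers $(\varphi_{ij})_{i\to j}$ \emph{balanced} if
\[
 \sum_{j:\,k\to j}\mu_j\varphi_{kj}=\sum_{i:\,i\to k}\mu_i\varphi_{ik}
 \qquad\text{for every }k.
\]
Equation \eqref{eq:ang} says that
\begin{equation}\label{eq:phi}
 \varphi_{ij}=\rho_i\rho_j(r_{ij}^{-3}-1)\sin a_{ij}
\end{equation}
is balanced. For an angle $\alpha$ different from all $\theta_k$, let $\sum_{(\alpha)}$ denote the sum over the pairs $i\to j$ whose arc contains $\alpha$. The \emph{tension} of a balanced family is
\[
 T=\sum_{(\alpha)}\mu_i\mu_j\varphi_{ij}.
\]
When $\alpha$ passes $\theta_k$, the sum gains the arcs starting at $k$ and loses those ending at $k$. Thus $T$ is independent of $\alpha$, and integration gives
\begin{equation}\label{eq:Tmean}
 2\pi T=\sum_{i\to j}\mu_i\mu_ja_{ij}\varphi_{ij}.
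\end{equation}

\begin{lemma}[Tangential forces]\label{lem:upper}
Every central configuration, and every coorbital solution, satisfies for all $i$
\begin{equation}\label{eq:force}
 \sum_j\mu_i\mu_j\frac{d_{ij}}{r_{ij}^3}\le C\log N,
 \qquad
 \sum_jm_j\frac{d_{ij}^2}{r_{ij}^5}\le C\eta^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $b_i$ be the angular distance from $\alpha$ to $\theta_i$. The set of $\alpha$ for which all $b_i\ge1/N$ has measure at least $2\pi-2$. The integral of $\sum_i\mu_i/b_i$ over this set is at most $2\log(\pi N)$. Apply Markov's inequality, and the weak-type Hardy--Littlewood maximal inequality for the probability measure $\sum_i\mu_i\delta_{\theta_i}$. They give an $\alpha$ such that
\[
 \sum_i\frac{\mu_i}{b_i}\le C\log N,\qquad
 \sum_{j:\,b_j\le b}\mu_j\le Cb\quad\text{for all }b>0.
\]
An arc containing $\alpha$ has $a_{ij}=b_i+b_j$, and \eqref{eq:phi} gives $\varphi_{ij}\le Ca_{ij}^{-2}$. Therefore
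\[
 T\le C\sum_i\frac{\mu_i}{b_i^2}\sum_{j:\,b_j\le b_i}\mu_j\le C\log N.
\]
By conservation, $\sum_{(\alpha)}\mu_i\mu_jr_{ij}^{-3}\sin a_{ij}\le C\log N$ for \emph{every} $\alpha$. The terms of this sum are nonnegative. Take $\alpha$ just before and just after $\theta_i$. We have $d_{ij}\le2\sin a_{ij}$ if $a_{ij}\le\pi/2$, and $d_{ij}/r_{ij}^3\le C$ otherwise. This proves the first estimate.

It follows that $d_{ij}/r_{ij}^3\le CQ^2\log N$ and $\sum_j\mu_jd_{ij}/r_{ij}^3\le CQ\log N$. Since $d_{ij}^2/r_{ij}^5\le C(d_{ij}/r_{ij}^3)^{3/2}$, the second sum in \eqref{eq:force} is at most $CmQ^2(\log N)^{3/2}$. Now use \eqref{eq:eta}.
\end{proof}

\subsection{A radial model for the linearized problem}
Give $\R^N$ the norm $\|x\|^2=\sum_im_ix_i^2$. Define the self-adjoint \emph{tidal operator} $\Lambda\ge0$ and its diagonal entries $s_i$ by
\[
 \langle\Lambda x,x\rangle=\sum_{i<j}\frac{m_im_j}{r_{ij}^3}(x_i-x_j)^2,
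 \qquad s_i=\sum_j\frac{m_j}{r_{ij}^3}.
\]
Then $\max_is_i\le\|\Lambda\|\le2\max_is_i$. Write $\xi_i=x_ie_i+y_iJe_i$ for $i\ge1$, so that $J$ acts by $(x,y)\mapsto(-y,x)$. Put
\[
 K_0(\xi_0,x,y)=\bigl(\xi_0,\ (3+2\Lambda)x,\ -\Lambda y\bigr).
\]

\begin{lemma}[Comparison with the radial model]\label{lem:model}
Every central configuration satisfies $\|K-K_0\|\le C\eta(1+\|\Lambda\|)^{1/2}$.
\end{lemma}
\begin{proof}
We have $m_0\rho_i^{-3}=1+O(\eta)$, $|\xi_0|\le C\|\xi\|$, and $\sum_im_i|\xi_i|\le\sqrt m\,\|\xi\|$. Hence the terms of the sum in \eqref{eq:K} that involve the planet total
\[
 \sum_im_i(2x_i^2-y_i^2)+O(\eta)\|\xi\|^2.
\]
For a pair of satellites, put $t=d_{ij}/r_{ij}$, $X=|\xi_i|+|\xi_j|$, and $\delta=(x_i-x_j)e_i+(y_i-y_j)Je_i$. Then $|\delta|\le X$ and $\xi_i-\xi_j=\delta+O(tX)$. The identity $q_i-q_j=(\rho_i-\rho_j)e_i+\rho_j(e_i-e_j)$ gives $u_{ij}=\pm e_i+O(t)$. The bracket in \eqref{eq:K} is therefore
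\[
 2(x_i-x_j)^2-(y_i-y_j)^2+O(tX|\delta|+t^2X^2).
\]
With weights $m_im_jr_{ij}^{-3}$, the sum of $t^2X^2$ is at most $C\eta^2\|\xi\|^2$ by \eqref{eq:force}. The sum of $|\delta|^2$ is at most $\|\Lambda\|\,\|\xi\|^2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Uniqueness in the coorbital problem}\label{sec:coorbital}
In this section we assume \eqref{H1}. Let $\theta_1,\ldots,\theta_N$ be distinct angles that carry a balanced family with
\begin{equation}\label{eq:near}
 |\varphi_{ij}-f(a_{ij})|\le\beta\,d_{ij}^{-2},
\end{equation}
where $\beta$ is a sufficiently small absolute constant. At a critical point of $V$ we can take $\varphi_{ij}=f(a_{ij})$. The error term will be needed for finite masses.

\subsection{A lower bound for the tension}
\begin{lemma}[Many satellites produce tension]\label{lem:lower}
The tension satisfies $T\ge0.72$.
\end{lemma}
\begin{proof}
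For $0<a\le\pi$ put
\[
 k(a)=\frac{(1-a/\pi)^2}{a}=\int_0^\pi2(s-a)_+\,\frac{ds}{s^3}.
\]
Since $d\le a$ and $\cos(a/2)\ge1-a/\pi$,
\[
 af(a)=\frac{a\cos(a/2)}{d^2}-a\sin a\ge k(a)-1.9.
\]
Also $a/d^2\le C(k(a)+1)$. Thus $a_{ij}\varphi_{ij}\ge(1-C\beta)k(a_{ij})-2$. As $k(\pi)=0$ and $\sum_{i<j}\mu_i\mu_j\le1/2$, formula \eqref{eq:Tmean} gives
\begin{equation}\label{eq:Tk}
 2\pi T\ge(1-C\beta)\sum_{i<j}\mu_i\mu_jk(a_{ij})-1.
\end{equation}
For $s\le\pi$, let $\chi_i$ be the indicator of the arc of length $s$ centered at $\theta_i$. The function $\sum_i\mu_i\chi_i$ has integral $s$, so its square has integral at least $s^2/2\pi$. This says that
\[
 2\sum_{i<j}\mu_i\mu_j(s-a_{ij})_+\ge\frac{s^2}{2\pi}-\frac s{\Neff}.
\]
Integrating against $s^{-3}ds$ from $2\pi/\Neff$ to $\pi$, we obtain
\[
 \sum_{i<j}\mu_i\mu_jk(a_{ij})\ge\frac{\log(\Neff/2)-1}{2\pi}>5.58.
\]
Since $4.58/2\pi>0.728$, the lemma follows from \eqref{eq:Tk}.
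\end{proof}

\subsection{A Poincar\'e inequality}
For $y\in\R^N$ put
\[
 E(y)=\sum_{i<j}\mu_i\mu_j\frac{(y_i-y_j)^2}{d_{ij}^3},\qquad
 \Var(y)=\sum_{i<j}\mu_i\mu_j(y_i-y_j)^2.
\]
The second quantity is the variance of $y$ for the weights $\mu_i$.

\begin{proposition}[Positivity at balanced configurations]\label{prop:poincare}
Under \eqref{H1} and \eqref{eq:near}, every $y\in\R^N$ satisfies
\[
 \Var(y)\le\tfrac53E(y),\qquad V''(y)\ge\tfrac1{10}E(y).
\]
\end{proposition}
\begin{proof}
We average $y$ along the short arcs, and then bound the averaging error and the variation of the average. Write $E=E(y)$.

\emph{Step 1: the short arcs.}
The positive part $f_+$ vanishes for $a\ge\pi/3$, and the negative part of $f$ is at most $7/8$. For $i\to j$ define $p_{ij}=\varphi_{ij}$ if $a_{ij}\le1$, and $p_{ij}=f_+(a_{ij})$ otherwise. Since $d^2f(a)$ is bounded below by a positive constant on $(0,1]$, assumption \eqref{eq:near} gives
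\begin{equation}\label{eq:p}
 p_{ij}=(1+O(\beta))f_+(a_{ij})\ge0,\qquad
 -C\beta\le p_{ij}-\varphi_{ij}\le0.9.
\end{equation}
For $a\le\pi/3$ we have $d^3f(a)\le a$ and $a\le\pi d/3$. The latter gives $a^3f(a)\le(\pi/3)^3d(1-d^3)<0.55$. Hence
\begin{equation}\label{eq:pbounds}
 d_{ij}^3p_{ij}\le(1+C\beta)a_{ij},\qquad a_{ij}^3p_{ij}\le0.56.
\end{equation}
Let $\sigma(\alpha)=\sum_{(\alpha)}\mu_i\mu_jp_{ij}$ and $\sigma_0=\min\sigma$. An arc containing $\alpha$ has one end in each of the two half-circles adjacent to $\alpha$. Thus $\sum_{(\alpha)}\mu_i\mu_j\le1/4$. Since $T$ is constant, \eqref{eq:p} and Lemma~\ref{lem:lower} give
\begin{equation}\label{eq:sigma}
 0.7\le\sigma_0\le\sigma\le\sigma_0+\tfrac14,\qquad
 |\sigma(\theta_k+)-\sigma(\theta_k-)|\le0.9\,\mu_k.
\end{equation}
Let $y_{ij}(\alpha)$ interpolate linearly from $y_i$ to $y_j$ along the arc $i\to j$. Define
\[
 \bar y(\alpha)=\frac1{\sigma(\alpha)}\sum_{(\alpha)}\mu_i\mu_jp_{ij}\,y_{ij}(\alpha),
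 \qquad \bar y_k=\bar y(\theta_k-).
\]

\emph{Step 2: the averaging error.}
Put $D^2=\sum_k\mu_k(y_k-\bar y_k)^2$. An arc ending at $k$ takes the value $y_k$ there. Two applications of Jensen's inequality therefore give
\[
 (y_k-\bar y_k)^2\le\frac1{\sigma_0}\sum\mu_i\mu_jp_{ij}
 \Bigl(\frac{a_{kj}}{a_{ij}}(y_k-y_i)^2+\frac{a_{ik}}{a_{ij}}(y_k-y_j)^2\Bigr),
\]
where the sum is over the arcs with $\theta_k$ in their interior. Multiply by $\mu_k$ and sum over $k$. A given unordered pair $\{i,k\}$ occurs at most once with each third index $j$, because three points in an open half-circle have a unique middle point. When it occurs, with $k$ in the middle, the factor multiplying $\sigma_0^{-1}\mu_i\mu_k\mu_j(y_k-y_i)^2$ is
\[
 p_{ij}\Bigl(1-\frac{a_{ik}}{a_{ij}}\Bigr)
 \le\frac{27}{256}\,\frac{a_{ij}^3p_{ij}}{a_{ik}^3}\le\frac{0.06}{d_{ik}^3}.
\]
Here we used $t^3(1-t)\le27/256$ and \eqref{eq:pbounds}. Summing over $j$ gives $D^2\le0.06E/\sigma_0$, so $D\le0.3\sqrt E$.

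\emph{Step 3: the variation of the average.}
Between consecutive satellites, $\sigma$ is constant. By \eqref{eq:pbounds}, the total variation of $\bar y$ on these intervals is at most
\[
 \frac1{\sigma_0}\sum_{i\to j}\mu_i\mu_jp_{ij}|y_i-y_j|
 \le\frac{1+C\beta}{\sigma_0}\Bigl(\sum_{i\to j}\mu_i\mu_ja_{ij}p_{ij}\Bigr)^{1/2}\sqrt E.
\]
The last sum equals $\int\sigma\le2\pi(\sigma_0+1/4)$. As $\sigma_0\ge0.7$ and $\sqrt{1.9\pi}/0.7<3.491$, this variation is at most $3.5\sqrt E$.

Every arc starting or ending at $k$ takes the value $y_k$ there. The jump of $\bar y$ at $\theta_k$ is therefore
\[
 \frac{\sigma(\theta_k+)-\sigma(\theta_k-)}{\sigma(\theta_k+)}\,(y_k-\bar y_k).
\]
By \eqref{eq:sigma}, the absolute jumps total at most $(9/7)D\le0.4\sqrt E$.

\emph{Step 4: conclusion.}
The values of a periodic function lie in an interval of length at most half its total variation. A standard deviation is at most half the length of such an interval. Thus
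\[
 \Var(y)^{1/2}\le\tfrac14(3.5+0.4)\sqrt E+D\le1.275\sqrt E,
\]
which proves the first assertion.

For the second, we claim that $\kappa\ge1.99\,d^{-3}-9/8$. By \eqref{eq:f}, this means
\[
 \frac1{4d}+\frac{d^2}2\le\frac{17}8+\frac1{100d^3}\qquad(0<d\le2).
\]
On $[1/5,2]$ the left side is convex and is at most $17/8$ at both ends. For $d\le1/5$ we have $1/(4d)\le1/(100d^3)$. The claim follows, and so $V''(y)\ge(1.99-15/8)E\ge E/10$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coorbital}]
Modulo rotation, the configurations in one cyclic order form an open simplex, and $V\to+\infty$ at its boundary. By Proposition~\ref{prop:poincare}, every critical point is a nondegenerate minimum. Every trajectory of the negative gradient flow therefore converges to one of them. Their basins are disjoint open sets covering a connected space, so there is exactly one.
\end{proof}

\section{Separated configurations}\label{sec:sep}
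Call a central configuration \emph{separated} if $s_i\le c_0$ for all $i$. Here $c_0>0$ is an absolute constant, small enough for the arguments of this section. We assume \eqref{H1} and \eqref{H2}, and recall that $\eta\le c_0$.

\subsection{Geometry and nondegeneracy}
\begin{lemma}[Separated configurations are rings]\label{lem:ring}
A separated central configuration satisfies
\[
 r_{ij}=(1+O(c_0))d_{ij},\qquad d_{ij}^{-2}\le CQ^2\log N,\qquad s_i\le c_0/2.
\]
\end{lemma}
\begin{proof}
For $0<|u|,|u'|\le4$, the map $h(u)=(|u|^{-3}-1)u$ satisfies
\[
 |h(u)-h(u')|\le C|u-u'|\bigl(|u|^{-3}+|u'|^{-3}\bigr),\qquad |h(u)|\le C|u|^{-2}.
\]
Subtracting the equations \eqref{eq:cc} for $i$ and $j$ therefore gives
\[
 |g(\rho_i)e_i-g(\rho_j)e_j|\le C(s_i+s_j)r_{ij}\le Cc_0r_{ij}.
\]
By Lemma~\ref{lem:radii}, $|g(\rho_j)|\,|e_i-e_j|\le C\eta r_{ij}$. Since $g'\ge1/2$, we obtain $|\rho_i-\rho_j|\le Cc_0r_{ij}$. The first assertion now follows from \eqref{eq:r}. Inserting it in \eqref{eq:force} gives the second assertion and $s_i\le C\eta^2\le c_0/2$.
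\end{proof}

\begin{proposition}[Nondegenerate minimum]\label{prop:min}
At a separated central configuration, the Hessian of $\Phi$ is positive definite modulo rotation. In particular, $K|_W>0$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:radii} and~\ref{lem:ring}, the family \eqref{eq:phi} satisfies \eqref{eq:near} when $c_0$ is small. Thus Proposition~\ref{prop:poincare} applies to the angles of the configuration.

Differentiate along $(\rho+tx,\theta+ty)$ at $t=0$. For one pair, drop the indices on $a,d,r$, and write $w=r^2$, $X=|x_i|+|x_j|$, and $Y=y_i-y_j$. Since $|\rho_i-\rho_j|\le Cd$,
\begin{align*}
 w'&=2\rho_i\rho_j\sin(\theta_i-\theta_j)\,Y+O(dX),\\
 w''&=2\rho_i\rho_j\cos a\;Y^2+O(X|Y|+X^2).
\end{align*}
The second derivative of $v(r)$ is $\frac34r^{-5}(w')^2+\frac12(1-r^{-3})w''$. Because $\kappa(a)=3d^{-5}\sin^2a+(1-d^{-3})\cos a$, this equals
\[
 \kappa(a)Y^2+d^{-3}\,O\bigl(c_0Y^2+X|Y|+X^2\bigr).
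\]
Separation gives $\sum_{i<j}m_im_jX^2/d^3\le Cc_0\|x\|^2$. Also $m_0v''(\rho_i)\ge2$. Summing over the pairs, we find
\[
 \Phi''\ge(2-Cc_0)\|x\|^2+\bigl(\tfrac1{10}-Cc_0\bigr)m^2E(y)
 -C\sqrt{c_0}\,\|x\|\,m\sqrt{E(y)}.
\]
For small $c_0$ this is positive unless $x=0$ and $y$ is constant.
\end{proof}

\subsection{Counting and stability}
\begin{proposition}[One ring in each order]\label{prop:count}
Each cyclic order contains exactly one separated central configuration.
\end{proposition}
\begin{proof}
Fix $\mu$ and let $m$ vary from zero to its given value $m_*$, with $m_0=1-m$. Condition \eqref{H2} holds throughout. Set $\theta_1=0$ and omit the first equation in \eqref{eq:ang}, which follows from the others. Let $Z$ be the set of solutions $(m,\rho,\theta)$ of \eqref{eq:rad}--\eqref{eq:ang} in the given cyclic order with all $s_i\le c_0$.

Lemmas~\ref{lem:radii}, \ref{lem:upper}, and~\ref{lem:ring} keep $Z$ bounded and keep all $\rho_i$ and $d_{ij}$ away from zero. Thus $Z$ is compact. Since $s_i\le c_0/2$ on $Z$, it is open in the set of all solutions. The Jacobian in $(\rho,\theta)$ is invertible for $m>0$ by Proposition~\ref{prop:min}. At $m=0$ it is block triangular, with radial block three times the identity, and is invertible by Theorem~\ref{thm:coorbital}. Hence $Z\to[0,m_*]$ is a finite covering. Its fiber over zero is one point, again by Theorem~\ref{thm:coorbital}.
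\end{proof}

\begin{proposition}[Stability of the rings]\label{prop:stable}
Every separated central configuration is linearly stable.
\end{proposition}
\begin{proof}
The function $e^{\mathrm i\omega t}\xi$ solves the linearized equation exactly when $\xi$ is in the kernel of
\[
 H(\omega)=K+\omega^2-2\mathrm i\omega J.
\]
This operator is Hermitian for real $\omega$. By Lemma~\ref{lem:model} and $\|\Lambda\|\le2c_0$, the operator $H(1/2)$ is within $Cc_0$ of an orthogonal sum of $2\times2$ blocks. The block of the planet has eigenvalues $1/4$ and $9/4$. Each satellite has the block
\[
 \begin{pmatrix}13/4&\mathrm i\\-\mathrm i&1/4\end{pmatrix},
\]
whose determinant is $-3/16$. Thus $H(1/2)$ has exactly $N$ negative eigenvalues. The translations carry none of them, and the plane spanned by $z$ and $Jz$ carries one. The complexification of $W$ therefore carries $N-1$.

On that space, $H(0)>0$ by Proposition~\ref{prop:min}, and $H(\omega)>0$ for large $\omega$. Each of the $N-1$ lowest eigenvalues of $H(\omega)$ must vanish in $(0,1/2)$ and again in $(1/2,\infty)$. Hence the kernels for $\omega>0$ have total dimension at least $2N-2$. With their complex conjugates they give $4N-4$ independent eigenvectors of the first-order system, all with imaginary eigenvalues. This is the dimension of $W\times W$.
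\end{proof}

\section{Instability of the remaining configurations}\label{sec:unstable}
The radial model has a real unstable eigenvalue as soon as $\Lambda\ne0$. The linearized operator is not normal, however, and its dimension grows with $N$. Continuity of eigenvalues is therefore not enough, and we compare traces instead. This section does not use \eqref{H1}.

\begin{proposition}[Strong tides cause instability]\label{prop:unstable}
Under \eqref{H2}, a central configuration that is not separated is neither a local minimum nor spectrally stable.
\end{proposition}
\begin{proof}
We have $\|\Lambda\|>c_0$, and $-\|\Lambda\|$ is an eigenvalue of $K_0$. By Lemma~\ref{lem:model}, $K$ also has a negative eigenvalue. Since $K\ge0$ on $W^\perp$, the configuration is not a local minimum.

Let $L$ be the first-order linearized operator on the full phase space, of dimension $4N+4$, and put
\[
 L=\begin{pmatrix}0&1\\K&-2J\end{pmatrix},\qquad
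 B=L^2+1=\begin{pmatrix}K+1&-2J\\-2JK&K-3\end{pmatrix}.
\]
Suppose that the configuration is spectrally stable. Then all eigenvalues of $B$ are real and at most one, so
\begin{equation}\label{eq:trace}
 \tr B^p\le4N+4\qquad\text{for every odd }p\ge1.
\end{equation}

Define $L_0$ and $B_0$ in the same way from $K_0$. Let $S$ act as $(1+\Lambda)^{1/2}$ on $x$ and on $y$, and as the identity on $\xi_0$. Give phase space the squared norm $\|S\xi\|^2+\|\dot\xi\|^2$. Since $\|S^{-1}\|\le1$, Lemma~\ref{lem:model} gives
\begin{equation}\label{eq:BB}
 \|B-B_0\|\le C\|S\|\,\|K-K_0\|\le C\eta(1+\|\Lambda\|).
\end{equation}

Diagonalizing $\Lambda$ splits $B_0$ into orthogonal $4\times4$ blocks. The block of the planet is a fixed nilpotent matrix. For an eigenvalue $\ell$ of $\Lambda$, the block of $L_0$ has characteristic polynomial
\[
 \lambda^4+(1-\ell)\lambda^2-\ell(3+2\ell).
\]
The corresponding block of $B_0$ is thus annihilated by $\zeta^2-(1+\ell)\zeta-2\ell(1+\ell)$. It has the two double eigenvalues
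\[
 \zeta_\pm(\ell)=\frac{1+\ell}2\left(1\pm\sqrt{1+\frac{8\ell}{1+\ell}}\,\right),
\]
which satisfy $\zeta_+\ge1+\ell$ and $-\zeta_+/2\le\zeta_-\le0$. This block has norm at most $C(1+\ell)$, so its two spectral projections have norm at most $C$.

We may therefore change the inner product, with bounded distortion, so that all these blocks are self-adjoint and the planet's block has norm at most one. Estimate \eqref{eq:BB} remains valid.

Let $p$ be the least odd integer with $(1+c_0)^p>8N+8$. Then
\[
 \log(4N+4)\le p\le Cc_0^{-1}\log N.
\]
Put $\Sigma=\sum_\ell\zeta_+(\ell)^p$, summing over the $N$ eigenvalues of $\Lambda$, and let $\|\cdot\|_p$ be the Schatten norm. We have
\[
 \Sigma>8N+8,\qquad \tr B_0^p\ge\Sigma,\qquad \|B_0\|_p^p\le3\Sigma+4\le4\Sigma.
\]
Since $\|B_0\|_p\ge1+\|\Lambda\|$, estimate \eqref{eq:BB} gives
\[
 \|B-B_0\|_p\le(4N+4)^{1/p}\|B-B_0\|\le C\eta\|B_0\|_p.
\]
Expand $(B_0+(B-B_0))^p$ and apply H\"older's inequality $|\tr(X_1\cdots X_p)|\le\prod_i\|X_i\|_p$ to each term. This yields
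\[
 |\tr B^p-\tr B_0^p|\le4\Sigma\bigl((1+C\eta)^p-1\bigr)\le\Sigma/2,
\]
because $p\eta\le Cc_0^{-1}C_0^{-1/3}$ is small. Hence $\tr B^p\ge\Sigma/2>4N+4$, which contradicts \eqref{eq:trace}.
\end{proof}

\section{A separate classification of clustered configurations}\label{sec:necklace}
A cluster of satellites acts on the others as one heavier satellite. Since Theorem~\ref{thm:coorbital} allows unequal masses, it also classifies clustered configurations. This result is not used for Theorem~\ref{thm:main}. Here $\mu$ is fixed, $\varepsilon=m^{1/3}\to0$, and the positive constants $c,C$ may depend on $\mu$.

A \emph{necklace} is a partition of $\{1,\ldots,N\}$ into blocks, with a cyclic order on the blocks and a linear order inside each block. It is obtained by ordering the labels cyclically and cutting a nonempty set of the $N$ gaps. There are thus $(2^N-1)(N-1)!$ necklaces. Call a necklace \emph{admissible} if its block masses $\mu_A=\sum_{i\in A}\mu_i$ satisfy $\sum_A\mu_A^2\le10^{-16}$.

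\begin{theorem}[Classification by necklaces]\label{thm:necklace}
Fix $\mu$. The following hold for all sufficiently small $\varepsilon$.
\begin{enumerate}
\item Every central configuration splits into blocks. Satellites in different blocks have $a_{ij}\ge c$. Those in the same block have $a_{ij}\le C\varepsilon^3$ and $c\varepsilon\le|\rho_i-\rho_j|\le C\varepsilon$. Ordering the blocks by angle and their members by radius defines a necklace.
\item Each admissible necklace belongs to exactly one central configuration. It is nondegenerate and has Morse index $N-n$, where $n$ is the number of blocks.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:radii} and~\ref{lem:upper} give $|\rho_i-1|\le C\varepsilon$ and $d_{ij}\le Cr_{ij}^3$. By \eqref{eq:r}, $r_{ij}\le C\varepsilon+Cr_{ij}^3$. Hence either $r_{ij}\ge c$ or $r_{ij}\le C\varepsilon$. For small $\varepsilon$, the second alternative is an equivalence relation, whose classes are the blocks. Between blocks, \eqref{eq:r} gives $a_{ij}\ge c$. Inside a block, $a_{ij}\le C\varepsilon^3$ and $|\rho_i-\rho_j|\ge r_{ij}/2$.

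For $i$ in a block $A$, equation \eqref{eq:rad} becomes
\[
 g(\rho_i)=m\sum_{j\in A}\mu_j\frac{\rho_i-\rho_j}{r_{ij}^3}+O(m).
\]
Multiply by $\mu_i(\rho_i-1)$ and sum over $A$. The result is
\[
 m\sum_{i<j\text{ in }A}\mu_i\mu_j\frac{(\rho_i-\rho_j)^2}{r_{ij}^3}\le C\varepsilon^2.
\]
Thus $r_{ij}\ge c\varepsilon$, which proves (1).

Fix an admissible necklace. For $i\in A$ write $\rho_i=1+\varepsilon x_i$ and $\theta_i=\Theta_A+\varepsilon y_i$, with $\sum_{i\in A}\mu_iy_i=0$. Fix one of the $\Theta_A$ to remove rotations. Then
\[
 \Phi/m=\tfrac32m_0+\varepsilon^2F(x,y,\varepsilon)+\varepsilon^3G(\Theta,x,y,\varepsilon),
\]
where $G$ collects the pairs in different blocks. Both $F$ and $G$ are smooth at $\varepsilon=0$. There $G$ is the potential \eqref{eq:V} for the masses $\mu_A$, and
\[
 F=\frac32\sum_i\mu_ix_i^2+\sum_A\ \sum_{i<j\text{ in }A}
 \frac{\mu_i\mu_j}{\sqrt{(x_i-x_j)^2+(y_i-y_j)^2}}.
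\]
The equations are $\nabla_{x,y}(F+\varepsilon G)=0$ and $\nabla_\Theta G=0$. By (1), any sequence of solutions with $\varepsilon\to0$ has a subsequence converging to a collision-free solution of the limiting equations with $y=0$.

There is exactly one such solution. Indeed, $F$ is even in $y$, and $F(\cdot,0,0)$ is strictly convex and proper on the convex set defined by the radial orders. The angles $\Theta$ are determined by Theorem~\ref{thm:coorbital}. At this solution $F_{xx}>0$, $F_{xy}=0$, and $G_{\Theta\Theta}>0$, while
\[
 F_{yy}(y)=-\sum_A\ \sum_{i<j\text{ in }A}\mu_i\mu_j\frac{(y_i-y_j)^2}{|x_i-x_j|^3}
\]
is negative definite on the $(N-n)$-dimensional space of $y$. The implicit function theorem now gives existence and uniqueness.

In the Hessian of $\Phi/m$, the diagonal blocks for $(x,y)$ and for $\Theta$ have orders $\varepsilon^2$ and $\varepsilon^3$. The mixed block is $O(\varepsilon^3)=o(\varepsilon^{5/2})$. The Hessian is therefore nondegenerate, with index $N-n$.
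\end{proof}

\begin{remark}[Number and symmetry]
Suppose that the mass ratios are at most $\Gamma$. A necklace that is not admissible has a block with more than $10^{-16}N/\Gamma$ members. The proportion of such necklaces tends to zero exponentially in $N$. For a sufficiently heavy planet, Theorem~\ref{thm:necklace} thus identifies $(1-o(1))2^N(N-1)!$ central configurations. It does not count those belonging to the other necklaces.

For identical satellites, a reflection reverses the cyclic sequence of block sizes. By uniqueness, a configuration with an admissible necklace has a reflection axis through the planet exactly when this cyclic sequence equals its reverse. At most $N2^{N/2+1}$ sets of cuts have this property. Almost all of these configurations therefore have no axis of symmetry, in contrast with the non-coalescent limits in~\cite{AF,HM}.
\end{remark}

\section{Completion of the proof}\label{sec:end}
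\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ring}, a separated central configuration has distinct angles. By Proposition~\ref{prop:count}, there is exactly one in each of the $(N-1)!$ cyclic orders. Each is a nondegenerate minimum by Proposition~\ref{prop:min} and is linearly stable by Proposition~\ref{prop:stable}. By Proposition~\ref{prop:unstable}, no other central configuration is spectrally stable or a local minimum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maxwell}]
Here $\Neff=Q=N$, so Theorem~\ref{thm:main} applies. Take the stable configuration with cyclic order $(1,\ldots,N)$. The relabeling $i\mapsto i+1$ gives a stable configuration with the same cyclic order. By uniqueness, one rotation about the planet sends $q_i$ to $q_{i+1}$ for every $i$. The satellites therefore form a regular polygon centered at the planet.
\end{proof}

\end{document}
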